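\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand\z{\zeta}
\newcommand\F{\varPhi}
\newcommand\vG{\varGamma}
\newcommand\ve{\varepsilon}
\newcommand\BC{\mathbf C}
\newcommand\BQ{\mathbf Q}
\newcommand\BR{\mathbf R}
\newcommand\CB{\mathcal B}
\newcommand\CD{\mathcal D}
\newcommand\CZ{\mathcal Z}
\newcommand\FS{\mathfrak S}
\newcommand\Fb{\mathfrak b}
\newcommand\Fg{\mathfrak g}
\newcommand\Fl{\mathfrak l}
\newcommand\Fm{\mathfrak m}
\newcommand\Ft{\mathfrak t}
\newcommand\Fz{\mathfrak z}
\newcommand\iv{^{-1}}
\newcommand\wt{\widetilde}
\newcommand\da{\dot a}
\newcommand\reg{_{\operatorname{reg}}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\rk{\operatorname{rk}}
\newcommand\diag{\operatorname{diag}}
\newcommand\gind{\vG\!\operatorname{-Ind}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
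\def\para#1{\par\medskip\textbf{#1}\addtocounter{thm}{1}}
\def\rem#1{\par\medskip\noindent\textbf{Remark #1}\addtocounter{thm}{1}}

\begin{document}

\title[Shoji's induction theorem]
{A short proof of Shoji's induction theorem \\ for Springer representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a unipotent element in a Levi subgroup $L$ of a complex
reductive group $G$, with Springer fibres $\CB_u$ in $G$ and $\CB_u^L$
in $L$. For suitable $L$, $u$ and $e$, a theorem of Shoji recovers the
Springer representation $H^*(\CB_u)$, graded modulo $e$, from
$H^*(\CB_u^L)$. We prove it by evaluating the trace of one operator on
equivariant cohomology at two points. Neither finite fields nor Green
functions are used, and the hypotheses are more general. We also show that
one subcase of the original statement is false, and we correct it.
\end{abstract}

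\maketitle

\addtocounter{section}{-1}
\section{Introduction}

Let $L$ be a Levi subgroup of a connected reductive group $G$ over $\BC$,
and let $W_L \subset W$ be the Weyl groups. A unipotent element $u \in L$
has a Springer fibre $\CB_u$ in $G$ and a Springer fibre $\CB_u^L$ in $L$.
By the induction theorem of Alvis and Lusztig [AL], [L2], the $W$-module
$H^*(\CB_u)$ is induced from the $W_L$-module $H^*(\CB_u^L)$ if one
forgets the gradings. Shoji [Sh, Theorem 1.7] showed that the grading can
be recovered modulo $e$ from a suitable element $a \in N_W(W_L)$ of order
$e$. His proof passes to finite fields. It uses the independence of
Springer representations of the characteristic, the existence of split
unipotent elements, the comparison of Springer representations with
Deligne--Lusztig characters, and congruences modulo infinitely many
primes. We know of no other proof of the general statement.

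In this paper we give a proof over $\BC$ which needs none of these
results. Let $\CZ$ be the connected center of $L$, and $\Fz$ its Lie
algebra. The $\CZ$-equivariant cohomology of $\CB_u$ is a graded free
$\BC[\Fz]$-module. The two sides of Shoji's formula are its fibres at $0$
and at an eigenvector of $a$. They have the same character because the
diagonal entries of an operator of degree zero are constants. Besides the
definition of Springer representations and standard Lie theory, we quote
only the vanishing of the odd cohomology of $\CB_u$, which is also used in
[Sh], and the basic facts on torus actions listed in 2.6. The induction
theorem is not used; it is the case $e = 1$.

For $u = 1$, results of this kind go back to Springer [Sp], and were
extended by Bonnaf\'e, Lehrer and Michel [BLM]. For $G = GL_n$, see Morita
and Nakajima [MN]. The comparison of the fibres at $0$ and at a regular
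eigenvector is a known device in invariant theory, see [BRSW]. Oh and
Rhoades [OR], who attribute it to Kostant, used it to reprove the theorem
of Morita and Nakajima from an explicit description of the ring
$H^*(\CB_u)$. The work closest to ours is Treumann's proof [Tre] of the
induction theorem. We take from it the idea of applying localization to
Slodowy's model [Sl2] of Springer representations, in which the fixed
locus visibly affords an induced module. Treumann uses a circle in $\CZ$,
and a circle has no automorphism of order $e \ge 3$. What we add is the
use of the whole torus, of its automorphism $a$, and of localization at a
complex eigenvector (Proposition 2.7). The $\CZ$-equivariant cohomology of
$\CB_u$ was studied for certain $u$ in [GM], [KP], [CK], and Trinh [Tri]
has refined the ungraded theorem so as to include component groups.

The theorem in [Sh] has two cases, (a) and (b), recalled in 1.4. As stated
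there, it is false in case (b) when $e$ is even and $G$ is not of type
$A$: for every such $G$, $L$ and $a$, it fails at $u = 1$
(Proposition 3.2). Lemma 1.5 and Theorem 1.6 prove it as stated in all the
other cases. In the faulty case we prove it, for the same $G$, $L$, $u$
and $e$, with a different element $a$ (Proposition 3.4). All references to
[Sh] are to the preprint of July 2005.

\section{Statement of the theorem}

\para{1.1.}
We fix a maximal torus and a Borel subgroup $T \subset B$ of $G$, with
roots $\F$, simple roots $\Pi$ and Weyl group $W = N_G(T)/T$. Let
$L \supset T$ be the Levi subgroup attached to $\Pi_L \subset \Pi$, with
roots $\F_L$, Borel subgroup $B_L = B \cap L$ and connected center $\CZ$.
Lie algebras are denoted by $\Fg, \Fb, \Ft, \Fl, \Fz$, and the adjoint
action is written as left multiplication. For a unipotent element
$u \in L$, the fixed point sets of $u$ in $\CB = G/B$ and
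$\CB^L = L/B_L$ are $\CB_u$ and $\CB_u^L$.

Cohomology has complex coefficients, and an automorphism $g$ of a space
acts on it by $(g\iv)^*$. We write $H^*$ for the even part
$\bigoplus_n H^{2n}$. The odd cohomology of $\CB_u$ vanishes [DLP].

\para{1.2.}
Let $a \in W$ be an element of order $e$ with $a(\Pi_L) = \Pi_L$. A
representative $\da \in N_G(T)$ normalizes $L$ and $B_L$. Put
$\vG = \langle a\rangle$ and $\wt W_L = \vG \ltimes W_L$, and fix a
primitive $e$-th root of unity $\z$. Letting $a$ act on $H^{2n}(\CB_u)$
by the scalar $\z^n$, we get a $\vG \times W$-module $H^*(\CB_u)^{(\z)}$.

Suppose that the action of $W_L$ on each $H^{2n}(\CB_u^L)$ has been
extended to $\wt W_L$. Following [Sh], we write
$\gind_{W_L}^W H^*(\CB_u^L)^{(\z)}$ for the $W$-module
$\Ind_{W_L}^W H^*(\CB_u^L)$ with the commuting action of $\vG$ given by
\begin{equation*}
\tag{1.2.1}
w \otimes \xi \ \longmapsto\ \z^n\, wa\iv \otimes a\xi
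\qquad (w \in W,\ \xi \in H^{2n}(\CB_u^L)).
\end{equation*}
This operator depends only on the coset $aW_L$, so the normalization
$a(\Pi_L) = \Pi_L$ is harmless.

\para{1.3.}
We shall work under the following two conditions.
\begin{align*}
\tag{1.3.1}
&\text{There is $v \in \Fz$ with $av = \z v$ and $\beta(v) \ne 0$ for all
$\beta \in \F - \F_L$.} \\
\tag{1.3.2}
&\text{There is an element $g \in \da L \cap Z_G^0(u)$.}
\end{align*}
Here $Z_G^0(u)$ is the identity component of the centralizer. Since $a$
and the roots are defined over $\BQ$, condition (1.3.1) does not depend on
the choice of $\z$. The element $g$ acts on $\Fz$ as $a$, and it acts on
$\CB_u^L$ by conjugating Borel subgroups of $L$.

\para{1.4.}
In [Sh, 1.6], $G$ is simple modulo its center, and the data are of one of
two kinds. Let $L'$ be the Levi subgroup attached to the simple roots
orthogonal to $\Pi_L$.

\smallskip\noindent
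Case (a). The group $L$ is simple modulo its center, and $a$ is a regular
element of $W_{L'}$ whose $\z$-eigenspace in $\Ft$ is not contained in
$\ker\beta$ for any $\beta \in \F - \F_L$. The unipotent element $u \in L$
is arbitrary.

\smallskip\noindent
Case (b). Here $W_{L'} = \{1\}$ and $\F_L = \Psi_0 + \Psi$, where $\Psi_0$
is irreducible or empty and $\Psi = e(A_{n_1-1} + \cdots + A_{n_r-1})$.
The set $\Psi^\perp$ of roots orthogonal to $\Psi$ is contained in $\F_L$.
The group $L$ lies in a Levi subgroup $L_1$ of type
$\Psi_0 + A_{en_1-1} + \cdots + A_{en_r-1}$, and has $e$ diagonal blocks
of size $n_i$ in the factor $SL_{en_i}$ (see also the proof of
[Sh, Lemma 2.3]). The element
$a \in \FS_{en_1} \times \cdots \times \FS_{en_r}$ permutes the blocks of
each factor cyclically. The component of $u$ in $SL_{en_i}$ has the form
$\diag(u_i, \dots, u_i)$, and its component of type $\Psi_0$ is arbitrary.

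\begin{lem}
Conditions $(1.3.1)$ and $(1.3.2)$ hold in case {\rm (a)}. They hold in
case {\rm (b)} if $e$ is odd or $G$ is of type $A$.
\end{lem}

\begin{proof}
We may assume that $e \ge 2$. A vector space is not a finite union of
hyperplanes. So for (1.3.1) it suffices to find, for each
$\beta \in \F - \F_L$ separately, a $\z$-eigenvector in $\Fz$ on which
$\beta$ is non-zero.

In case (a), the $\z$-eigenspace lies in the span of the coroots of $L'$,
hence in $\Fz$. This gives (1.3.1). The derived group of $L'$ is connected
and commutes with that of $L$, so we may take for $g$ a representative of
$a$ in it.

In case (b), the connected subgroup $SL_e \otimes 1$ of $SL_{en_i}$
centralizes $u$ and contains a scalar multiple of the cyclic permutation
of the blocks. The product of these elements over $i$ gives (1.3.2). With
a suitable numbering of the blocks,
\[
v_i = \diag(1, \z, \dots, \z^{e-1}) \otimes 1 \in \mathfrak{sl}_{en_i}
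\]
is a $\z$-eigenvector of $a$ in $\Fz$. Let $\beta \in \F - \F_L$. As
$\beta \notin \Psi^\perp$, it is non-zero on the diagonal of some
$\mathfrak{sl}_{en_i}$. If $G$ is classical, this restriction is, up to
sign, a difference of entries from two distinct blocks, a single entry, or
a sum of two entries (possibly the same one). The last possibility does
not occur in type $A$, and a sum of two $e$-th roots of unity is non-zero
for odd $e$. Hence $\beta(v_i) \ne 0$.

Finally, exceptional groups do not occur for odd $e$. Indeed,
$\Psi^\perp \subset \F_L$ forces $\Psi^\perp = \Psi_0$ and $n_i \ge 2$ for
all $i$. If $G$ is exceptional, it is therefore of type $E$, and
$L_1 \ne G$ gives
\begin{equation*}
\tag{1.5.1}
\rk \Psi^\perp + \sum_i (en_i - 1) < \rk \F.
\end{equation*}
For odd $e$ this leaves only $\Psi = 3A_1$, with the sum equal to $5$. But
$(3A_1)^\perp$ has rank $1, 4, 5$ in $E_6, E_7, E_8$ respectively, which
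contradicts (1.5.1).
\end{proof}

Thus, outside the subcase discussed in Section 3, Shoji's theorem is
contained in the following result.

\begin{thm}
Let $G$ be a connected reductive group over $\BC$, and assume that
$L$, $u$ and $a$ satisfy $(1.3.1)$ and $(1.3.2)$.
\begin{enumerate}
\item[(i)]
Letting $a$ act as $g$ extends the $W_L$-module $H^{2n}(\CB_u^L)$ to a
$\wt W_L$-module, for each $n$.
\item[(ii)]
For this extension and every primitive $e$-th root of unity $\z$, there is
an isomorphism of $\vG \times W$-modules
\begin{equation*}
\tag{1.6.1}
\gind_{W_L}^W H^*(\CB_u^L)^{(\z)} \simeq H^*(\CB_u)^{(\z)}.
\end{equation*}
\end{enumerate}
\end{thm}

\rem{1.7.}
The group $L \cap Z_G^0(u)$ is the centralizer of the torus $\CZ$ in a
connected group. So it is connected, and acts trivially on
$H^*(\CB_u^L)$. It follows that $g^e$ acts trivially there, and that the
action of $g$ does not depend on the choice made in (1.3.2). In case (a)
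this action is trivial.

\section{Proof of Theorem 1.6}

\para{2.1.}
We recall Lusztig's definition [L1] of Springer representations, carried
over to $\Fg$ by the exponential map. Put $x = \log u$ and
\[
\wt\Fg = \{ (y, kB) \in \Fg \times \CB \mid k\iv y \in \Fb \}.
\]
Let $\pi : \wt\Fg \to \Fg$ be the first projection, so that
$\pi\iv(x) = \CB_u$, and let $\mu(y, kB)$ be the component of $k\iv y$ in
$\Ft$. Let $\Fg\reg$ be the set of regular semisimple elements of $\Fg$,
and $\Ft\reg = \Ft \cap \Fg\reg$. The map $(kT, h) \mapsto (kh, kB)$
identifies $G/T \times \Ft\reg$ with
$\pi\iv(\Fg\reg) = \mu\iv(\Ft\reg)$. This is a Galois covering of
$\Fg\reg$ for the right action $(kT, h)w = (kwT, w\iv h)$ of $W$. The
resulting action of $W$ on $R\pi_*\BC$ over $\Fg\reg$ extends uniquely
over $\Fg$. By proper base change, $W$ acts on $H^n(\pi\iv(A))$ for every
subvariety $A \subset \Fg$, compatibly with restriction. For $A = \{x\}$
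this is the Springer representation. For $A \subset \Fg\reg$, the element
$w$ acts by pulling back along $p \mapsto pw$.

\para{2.2.}
Choose an $\mathfrak{sl}_2$-triple $(x, x_0, x_-)$ in $\Fl$ (zero if
$x = 0$). All such triples are conjugate under $Z_L^0(u)$ [CG, 3.7], so we
may assume that $g$ fixes ours. Let
\[
S = x + \{ y \in \Fg \mid [x_-, y] = 0 \}
\]
be the Slodowy slice. The action map $G \times S \to \Fg$ is a submersion
[Sl1, 7.4]. Put
\[
X = \pi\iv(S), \qquad X\reg = X \cap \mu\iv(\Ft\reg), \qquad
X_h = X \cap \mu\iv(h) \quad (h \in \Ft).
\]
These varieties are stable under $\CZ$ and $g$, whose actions on $X\reg$
commute with that of $W$. The next lemma is due to Slodowy [Sl2]; we
include the standard argument.

\begin{lem}
The restriction maps $H^n(X) \to H^n(\CB_u)$ and $H^n(X) \to H^n(X_h)$ are
bijective for all $n$ and all $h \in \Ft$.
\end{lem}

\begin{proof}
Let $\lambda$ be the cocharacter with derivative $x_0$. Then $t \in \BC^*$
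acts on $X$ by $(y, kB) \mapsto (t^2\lambda(t)\iv y, \lambda(t)\iv kB)$.
It multiplies $\mu$ by $t^2$, and it acts on suitable linear coordinates
$y_j$ of $S - x$ with positive weights $m_j$. For a common multiple $m$ of
the $m_j$, the function $\rho = \sum_j |y_j|^{2m/m_j}$ on $X$ is proper
and homogeneous. The sets $\{\rho < c\}$ form a basis of neighborhoods of
$\CB_u$, and scaling shows that their inclusions in $X$ are homotopy
equivalences. This proves the first assertion.

The maps $G \times X \to \wt\Fg \to \Ft$ are submersions, the first by
base change. So $X$ is smooth and $\mu : X \to \Ft$ is a submersion. The
pair $(\mu, \rho)$ is a submersion at the points with $\mu = 0$,
$\rho = 1$, since $\BR_{>0}$ preserves $X_0$ and rescales $\rho$. By
compactness it is a submersion where $|\mu| < \delta$, $\rho = 1$, for
some $\delta > 0$, and by scaling also where $|\mu| < \delta$,
$\rho \ge 1$. Hence constant vector fields on the ball $|h| < \delta$ lift
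to vector fields which annihilate $\rho$ where $\rho \ge 2$. As $\rho$ is
proper, their flows trivialize $\mu$ over this ball. By scaling, $\mu$ is
trivial over every ball. So $X$ is a fibre bundle over the contractible
space $\Ft$, and the second assertion follows.
\end{proof}

\para{2.4.}
We now describe the fixed locus $X^{\CZ}$. The set $S^{\CZ} = S \cap \Fl$
is the Slodowy slice for $L$. Let $X'$ and $X'_h$ be the analogues of $X$
and $X_h$ for $L$, and let $X'\reg$ be the union of the $X'_h$ for
$h \in \Ft\reg$. We identify $H^n(X')$ with $H^n(\CB_u^L)$ by Lemma 2.3.

Let $\CD = \{ d \in W \mid dBd\iv \cap L = B_L \}$. This is a set of
representatives for $W_L \backslash W$, and $a\CD = \CD$. A Borel subgroup
containing $\CZ$ contains a maximal torus of $L$. So $\CB^{\CZ}$ is the
disjoint union of the closed orbits $LdB/B \simeq \CB^L$ for $d \in \CD$.
Define embeddings $\iota_d : X' \to X$ by $\iota_d(y, lB_L) = (y, ldB)$.
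Then
\begin{equation*}
\tag{2.4.1}
X^{\CZ} = \coprod_{d \in \CD} \iota_d(X'), \qquad
X_h^{\CZ} = \coprod_{d \in \CD} \iota_d(X'_{dh}).
\end{equation*}
Applying Lemma 2.3 to $L$, we see that
\begin{equation*}
\tag{2.4.2}
\text{the restriction $H^n(X^{\CZ}) \to H^n(X_h^{\CZ})$ is bijective.}
\end{equation*}
We make $H^n(X^{\CZ})$ a $W$-module through the identification
\begin{equation*}
\tag{2.4.3}
H^n(X^{\CZ}) \simeq \Ind_{W_L}^W H^n(\CB_u^L), \qquad
\xi \mapsto \sum_{d \in \CD} d\iv \otimes \iota_d^*\xi.
\end{equation*}

\begin{lem}
The restriction $H^n(X^{\CZ}) \to H^n(X\reg^{\CZ})$ is $W$-equivariant.
Moreover $g(w \otimes \xi) = wa\iv \otimes g\xi$ for all $w \in W$ and
$\xi \in H^n(\CB_u^L)$.
\end{lem}

\begin{proof}
The inclusion $L/T \subset G/T$ makes $X'\reg$ a $W_L$-stable subvariety
of $X\reg$, and $\iota_d(p) = pd$ for $p \in X'\reg$. Thus
$X\reg^{\CZ} = \coprod_d X'\reg\, d$, and the formula in (2.4.3) is an
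isomorphism of $W$-modules
$H^n(X\reg^{\CZ}) \simeq \Ind_{W_L}^W H^n(X'\reg)$. The restriction in
question is induced from the $W_L$-map $H^n(X') \to H^n(X'\reg)$, so it is
$W$-equivariant.

It is also injective, by (2.4.2) for $h \in \Ft\reg$. Hence $g$ commutes
with $W$ on $H^n(X^{\CZ})$, and we may assume that $w = 1$ in the second
assertion. Now $g$ acts on $X'$ by
$(y, lB_L) \mapsto (gy, gl\da\iv B_L)$. So
$g \circ \iota_1 = \iota_a \circ g$, which gives
$g(1 \otimes \xi) = a\iv \otimes g\xi$.
\end{proof}

For $w \in W_L$, apply $g$ to the equality $1 \otimes w\xi = w \otimes \xi$.
We get $gw\xi = (awa\iv)g\xi$. Since $g^e$ acts trivially by Remark 1.7,
this proves part (i) of the theorem.

\para{2.6.}
In this paragraph and the next proposition, $\CZ$ is any torus and $X$ is
any variety on which it acts. Put $R = H^*_{\CZ}(\mathrm{pt}) = \BC[\Fz]$,
with linear forms in degree $2$. For an $R$-module $M$ and $s \in \Fz$,
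put $M(s) = M/\Fm_s M$, where $\Fm_s$ is the maximal ideal of $s$. Call
$v \in \Fz$ \emph{generic for $X$} if it does not lie in the Lie algebra
of the stabilizer of any point of $X - X^{\CZ}$. We use three standard
facts. The first two come from the spectral sequence of the Borel
construction, and the third is the localization theorem
[GKM, Theorem 6.2].

\smallskip\noindent
(2.6.1) An equivariant map which induces an isomorphism on ordinary
cohomology in all degrees does so on equivariant cohomology.

\smallskip\noindent
(2.6.2) If $X$ has no odd cohomology, or if $\CZ$ acts trivially, then
$M = H^*_{\CZ}(X)$ is a graded free $R$-module of finite rank, and
$M(0) = H^*(X)$.

\smallskip\noindent
(2.6.3) If $v$ is generic for $X$, the restriction
$H^*_{\CZ}(X) \to H^*_{\CZ}(X^{\CZ})$ becomes an isomorphism after
localization at $\Fm_v$.

\smallskip
The main step of the proof is the following.

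\begin{prop}
Assume that $X$ has no odd cohomology. Let $i : Y \hookrightarrow X$ be a
$\CZ$-stable subvariety such that $i^* : H^n(X) \to H^n(Y)$ and
$i^* : H^n(X^{\CZ}) \to H^n(Y^{\CZ})$ are bijective for all $n$. Let
$\alpha$ be an automorphism of $\CZ$, and $f : Y \to X$ a morphism with
$f(zp) = \alpha(z)f(p)$ for $z \in \CZ$, $p \in Y$. Let $\eta \in \BC^*$,
and assume that $\eta\alpha(v) = v$ for some $v \in \Fz$ generic for $X$.
Then $\phi = (i^*)\iv f^*$ satisfies
\[
\sum_n \eta^n \Tr(\phi, H^{2n}(X)) =
\sum_n \eta^n \Tr(\phi, H^{2n}(X^{\CZ})).
\]
\end{prop}

\begin{proof}
Let $M$ be either $H^*_{\CZ}(X)$ or $H^*_{\CZ}(X^{\CZ})$. By (2.6.1), the
operator $\phi = (i^*)\iv f^*$ is defined on $M$ as well. Let $\theta$ act
as $\eta^n\phi$ in degree $2n$. Then
\[
\theta(Pm) = (P \circ \eta\alpha)\,\theta(m) \qquad (P \in R,\ m \in M).
\]
Since $\eta\alpha$ fixes $0$ and $v$, the operator $\theta$ acts on $M(0)$
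and on $M(v)$. Take a homogeneous basis $(m_j)$ of $M$, and write
$\theta(m_j) = \sum_k P_{kj}m_k$. The matrix of $\theta$ on $M(s)$, for
$s = 0$ or $v$, is $(P_{kj}(s))$. As $\theta$ preserves degrees, the
$P_{jj}$ are constants. Hence
\[
\Tr(\theta, M(0)) = \Tr(\theta, M(v)).
\]
By (2.6.3), the right hand side is the same for the two choices of $M$. By
(2.6.2), the left hand sides are the two sums in the proposition.
\end{proof}

\para{2.8.}
We return to the variety $X$ of 2.2 and prove part (ii). The vector $v$ of
(1.3.1) has centralizer $\Fl$ in $\Fg$, and it is generic for $X$. In
fact, suppose that $v$ lies in the Lie algebra of the stabilizer of
$(y, kB)$. Then $[v, y] = 0$, so $y \in \Fl$. Also $v$ lies in a Cartan
subalgebra of $k\Fb$, which is contained in $\Fl$ and therefore contains
$\Fz$. Thus $(y, kB)$ is fixed by $\CZ$.

Fix $h \in \Ft\reg$ and $(a^j, w) \in \vG \times W$, and put
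\[
Y = X_h, \qquad f(p) = g^{-j}pw, \qquad \alpha(z) = g^{-j}zg^j,
\qquad \eta = \z^j.
\]
Then $\eta\alpha(v) = v$. The other hypotheses of Proposition 2.7 hold by
Lemma 2.3 and (2.4.2). The restriction maps from $X$ to $X\reg$ and from
$X^{\CZ}$ to $X\reg^{\CZ}$ commute with $g$ and $W$, by 2.1 and Lemma 2.5.
So $f^*\xi = i^*(wg^j\xi)$, that is, $\phi = wg^j$ on both $H^*(X)$ and
$H^*(X^{\CZ})$. On $H^*(X) = H^*(\CB_u)$ the element $g$ acts trivially,
since it lies in the connected group $Z_G^0(u)$. The proposition now gives
\[
\sum_n \z^{jn}\Tr(w, H^{2n}(\CB_u)) =
\sum_n \z^{jn}\Tr(wg^j, H^{2n}(X^{\CZ})).
\]
The left hand side is the trace of $(a^j, w)$ on $H^*(\CB_u)^{(\z)}$. By
Lemma 2.5 and (1.2.1), the right hand side is its trace on
$\gind_{W_L}^W H^*(\CB_u^L)^{(\z)}$. The two modules have the same
character, and Theorem 1.6 is proved. \qed

\section{Applications}

\para{3.1.}
We first treat the part of case (b) left out of Lemma 1.5. Up to the end
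of the proof of Proposition 3.4, we are in case (b), $e$ is even, and $G$
is not of type $A$.

If $G$ is exceptional, (1.5.1) restricts $\Psi$ to $2A_1$, $4A_1$, $2A_2$
or $2A_3$, with $\sum(en_i - 1)$ at least $3$, $6$, $5$ or $7$
respectively. In the first three cases the ranks of $\Psi^\perp$ in
$(E_6, E_7, E_8)$ are $(3,5,6)$, $(0,3,4)$ and $(2,2,4)$, and (1.5.1)
fails. So either $G$ is classical, or $G$ is of type $E_8$ with $e = 2$,
$L$ of type $2A_3$ and $L_1$ of type $A_7$.

\begin{prop}
In the situation of $3.1$, let $a$ be the cyclic permutation of $1.4$, and
take $u = 1$. Then $(1.6.1)$ is false for every $\z$ and every extension
of $H^*(\CB^L)$ to $\wt W_L$.
\end{prop}

\begin{proof}
Let $w_0$ be the longest element of $W$. The trace of $(a^{e/2}, w_0)$ on
$H^*(\CB)^{(\z)}$ is $\sum_n (-1)^n\Tr(w_0, H^{2n}(\CB))$. This equals
$|Z_W(w_0)| \ne 0$, by Theorem 1.6 applied to $T$ and $w_0$ in place of
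$L$ and $a$, with $v$ the sum of the positive coroots. On the induced
module, the trace of $(a^{e/2}, w_0)$ is zero unless $w_0$ is conjugate to
an element of $a^{e/2}W_L \subset W_{L_1}$. If $w_0 = -1$, this is
impossible since $L_1 \ne G$. Otherwise $G$ is of type $D_m$ with
$m \ge 5$ odd. Then $w_0$ fixes only a line in the reflection
representation, with stabilizer of type $D_{m-1}$. So $L_1$ would be of
type $D_{m-1}$, whereas it has a component of type $A$.
\end{proof}

\rem{3.3.}
For example, let $G = Sp_{12}$ and $L = GL_3 \times GL_3$, and let $a$
exchange the two blocks. No root is orthogonal to $\Psi = 2A_2$, so this
is an instance of case (b). The element $(a, -1)$ acts as the identity on
the coinvariant algebra $H^*(\CB)^{(-1)}$, but it moves every summand of
the induced module. The argument in [Sh] breaks down in 2.9 and Lemma 2.10
there. The kernel of the root $\ve_1 + \ve_4$ on the twisted torus has
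$q + 1$ rational points, and contains all its rational points of order $l$.

\medskip
The remedy is to change $a$.

\begin{prop}
In the situation of $3.1$, let $u$ be any element allowed in case
{\rm (b)}. There is $a \in W$ of order $e$, with $a(\Pi_L) = \Pi_L$, which
satisfies $(1.3.1)$ and $(1.3.2)$. Hence both parts of Theorem $1.6$ hold
for this $a$.
\end{prop}

\begin{proof}
Each $g \in N_G(L)$ lies in $\da L$ for a unique $a$ with
$a(\Pi_L) = \Pi_L$, and the order of $a$ is that of $g$ on $\Fz$. So we
need an element $g \in N_G(L) \cap Z_G^0(u)$ which has order $e$ on $\Fz$
and has an eigenvector as in (1.3.1). This problem depends only on the
adjoint group.

Let $G$ be a symplectic or special orthogonal group. Suppose first that
each factor $SL_{en_i}$ is that of an isotropic subspace
$U_{i1} \oplus \cdots \oplus U_{ie}$, the summands being the blocks. Let
$c_{ij}$ be the coordinate by which $\Fz$ acts on $U_{ij}$. Since $u_i$ is
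conjugate to its inverse transpose, some isometry $\sigma$ commuting with
$u$ exchanges $U_{i1}$ with its dual and is the identity on the orthogonal
complement of their sum. It normalizes $L$ and $Z_G^0(u)$. Hence the
permutations of the blocks, which lie in $GL_e \otimes 1$, and their
conjugates by $\sigma$ belong to $N_G(L) \cap Z_G^0(u)$. They generate all
signed permutations of $c_{i1}, \dots, c_{ie}$ with an even number of sign
changes. Choose $g$ which acts, for each $i$, as a product of two disjoint
negative cycles of length $e/2$. For a general $\z$-eigenvector $v$, the
numbers $c_{ij}(v)$ are non-zero and distinct up to sign. So a root which
vanishes on $v$ lies in $\Psi \cup \Psi^\perp = \F_L$.

In the two remaining cases $e = 2$, and it suffices to find $g$ acting on
$\Fz$ as $-1$. In the first, $G$ is of type $D$ and one factor is
$A_3 = D_3$, which $L$ meets in $GL_1 \times SO_4$. For this factor we
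keep the element used in Lemma 1.5, which inverts $GL_1$, and we treat the
others as above. Since $\Psi^\perp \subset \F_L$, these factors involve
all the coordinates, so $g = -1$ on $\Fz$. In the second, $G$ is of type
$E_8$. Then $L_1$ is a Levi subgroup of a subgroup of type $D_8$, and the
construction above, made in that subgroup, gives $g = -1$ on $\Fz$.
\end{proof}

\para{3.5.}
Finally, consider the Green polynomial
$Q_w(q) = \sum_n \Tr(w, H^{2n}(\CB_u))q^n$ for $w \in W$. For
$w \in \wt W_L$, define $Q^L_w(q)$ in the same way from $\CB_u^L$. Taking
the trace of $(a^j, w)$ in (1.6.1), we obtain its values at roots of
unity.

\begin{cor}
Under $(1.3.1)$ and $(1.3.2)$, for all $w \in W$ and all integers $j$,
\[
Q_w(\z^j) = |W_L|\iv
\sum_{\substack{y \in W \\ y\iv wy \in a^jW_L}} Q^L_{y\iv wy}(\z^j).
\]
\end{cor}

If $u$ is regular in $L$, then $\CB_u^L$ is a point and every term of the
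sum is $1$. This is the formula of [Sh, Proposition 3.7], in which $a$
should be chosen as in Proposition 3.4 in the situation of 3.1.

\end{document}
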